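# A short proof of exponential mixing for the Navier–Stokes equation with localized noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Xiang and Zhang proved exponential mixing for the two-dimensional Navier–Stokes equation forced by a stochastic heat equation on a subdomain. We give a short proof of their theorem at full strength. The key gradient inequality is proved by contradiction: if it failed, a weak limit of gradients would be a nonzero vector orthogonal to every direction generated by the noise, which unique continuation forbids. No control is constructed, and no Malliavin matrix or abstract mixing theorem is used. The unique continuation property is proved in full.

## 1. Introduction

### The theorem

Let $D\subset\mathbb R^2$ be a smooth, bounded, simply connected domain, let $\omega\Subset D$ be a nonempty smooth subdomain, and let $\nu>0$. These are fixed throughout. Let $(e_j)$ be an orthonormal eigenbasis of the Dirichlet Laplacian $-\Delta_\omega$ in $L^2(\omega;\mathbb R^2)$, with eigenvalues $0<\lambda_1\le\lambda_2\le\cdots$. Functions on $\omega$ are extended by zero. Consider

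$$
\begin{aligned}
&\partial_tu-\nu\Delta u+(u\cdot\nabla)u+\nabla\pi=\eta,\qquad \operatorname{div}u=0,\\
&u\cdot n=\operatorname{curl}u=0\ \text{ on }\partial D,\\
&d\eta=\Delta_\omega\eta\,dt+\textstyle\sum_j b_je_j\,d\beta_j,
\end{aligned}\tag{1}
$$

where the $\beta_j$ are independent two-sided Brownian motions. This defines a Markov process $U_t=(u_t,\eta_t)$ on $\mathcal X=\mathcal H^1\times L^2(\omega;\mathbb R^2)$, where $\mathcal H^1$ is the space of divergence-free $H^1$ fields tangent to $\partial D$. The heat equation has the stationary solution
$$\eta^s_t=\sum_jb_je_j\int_{-\infty}^te^{-\lambda_j(t-r)}d\beta_j(r).$$
For a Hilbert space $E$ and $\varphi\in C^1(E)$, put
$$\|\varphi\|_{E,\gamma}=\sup_{y\in E}e^{-\gamma\|y\|_E^2}\big(|\varphi(y)|+\|\nabla\varphi(y)\|_E\big).$$

**Theorem** (Liu–Xiang–Zhang [1, Theorems 1 and 2]). *For every $B_0>0$ there is $N=N(B_0)$ with the following property. If $\sum_jb_j^2\le B_0$ and $b_1,\dots,b_N\ne0$, then there are $C,\alpha,\gamma>0$ such that (a) and (b) hold.*

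*(a) The process $U_t$ has a unique invariant probability measure $\mu_*$. For all $U_0\in\mathcal X$, $t\ge0$ and $\varphi$ with $\|\varphi\|_{\mathcal X,\gamma}<\infty$,*
$$|\mathbb E\varphi(U_t)-\mu_*(\varphi)|\le Ce^{-\alpha t}e^{C\gamma\|U_0\|_{\mathcal X}^2}\|\varphi\|_{\mathcal X,\gamma}.$$

*(b) Let $\mu$ be the velocity marginal of $\mu_*$, and let $u_t$ solve the Navier–Stokes equation with force $\eta^s$ and initial value $u_0\in\mathcal H^1$. For all $t\ge0$ and $\varphi$ with $\|\varphi\|_{\mathcal H^1,\gamma}<\infty$,*
$$|\mathbb E\varphi(u_t)-\mu(\varphi)|\le Ce^{-\alpha t}e^{C\gamma\|u_0\|_{\mathcal H^1}^2}\|\varphi\|_{\mathcal H^1,\gamma}.$$
*Moreover, there is a solution $u^s$ such that $(u^s,\eta^s)$ is jointly stationary and $u^s_t$ has law $\mu$ for all $t\in\mathbb R$.*

As in [1], $u^s$ is defined on an extension of the probability space.

### Previous work

Shirikyan [2] proved mixing for Navier–Stokes with bounded localized noise. To my knowledge, the only existing proof of the theorem above is that of [1]. It combines the Malliavin calculus method of Hairer and Mattingly [3, 4] with quantitative control theory, following [5, 6].

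Kuksin, Nersesyan and Shirikyan [7] showed, for bounded noise, that compactness and qualitative approximate controllability can replace quantitative estimates. For Gaussian noise this principle was recently developed by Liu, Lu and their coauthors [8, 9, 10]. The mixing criteria in [7, 9, 10] construct finite-dimensional corrections of the noise and turn them into couplings. They assume that the derivative with respect to the given noise has dense range. They therefore do not directly cover the theorem, in which all but $N$ of the $b_j$ may vanish and $N$ must not depend on the sizes of the nonzero $b_j$.

### What is new

The new step is the proof of the gradient inequality, Proposition 3. It joins the classical compactness–uniqueness method to the integration by parts that proves closability of the Gaussian derivative. The coefficients $b_j$ vary along the contradicting sequence, and this yields $N=N(B_0)$ with no further work.

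| Proof in [1] | Proof here |
|---|---|
| Guerrero's global Carleman estimate [11], and $L^4$ maximal regularity to meet its hypotheses | Interior unique continuation, proved in Section 5 |
| Regular null controls, frequency truncation, lifting through the heat equation, two convex duality arguments | One weak limit |
| Regularized Malliavin matrix, second derivative of the flow, Skorokhod integrals | Integration by parts in one Gaussian variable |
| The spectral gap theorem of [4] | A direct induction |

We use without proof only textbook facts: well-posedness of (1), linear parabolic and elliptic theory, Sobolev inequalities, the Aubin–Lions lemma, the Krylov–Bogoliubov theorem and basic stochastic calculus. The argument gives no explicit $N$ or $\alpha$, and the theorem asserts none. It does not recover the auxiliary control-cost estimates of [1].

## 2. Preliminaries

We write $\|\cdot\|$ for $L^2$ norms. In Sections 2 and 3, constants do not depend on the choice of $b$ in
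$$\mathfrak B=\Big\{b:\sum_j b_j^2\le B_0\Big\}.$$

### The vorticity equation

Let $K=\nabla^\perp\Delta^{-1}$, where $\nabla^\perp=(-\partial_2,\partial_1)$ and $\Delta$ is the Dirichlet Laplacian on $D$. Since $D$ is simply connected, $\operatorname{curl}:\mathcal H^1\to L^2(D)$ is an isomorphism with inverse $K$.

Put $B(v,w)=\operatorname{div}(wKv)=Kv\cdot\nabla w$. We have $\|Kv\|_{L^4}\le C\|v\|$, and $\|Kw\|_{L^\infty}\le C\|w\|_{L^4}\le C\|w\|^{1/2}\|\nabla w\|^{1/2}$ for $w\in H_0^1$. Hence
$$\|B(v,w)\|_{H^{-1}}+\|B(w,v)\|_{H^{-1}}\le C\|v\|\,\|w\|^{1/2}\|\nabla w\|^{1/2},\qquad \langle B(v,w),w\rangle=0.\tag{2}$$

Set
$$\mathcal W=L^2(0,1;H^1_0(D))\cap H^1(0,1;H^{-1}(D)),\qquad F=L^2(0,1;L^2(\omega;\mathbb R^2)),$$
and recall that $\mathcal W\subset C([0,1];L^2)$. For forces $f,h\in F$, the equation for $w=\operatorname{curl}u$ and its linearization are
$$\partial_tw-\nu\Delta w+B(w,w)=\operatorname{curl}f,\qquad w(0)=w_0\in L^2,\tag{3}$$
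$$\partial_tv-\nu\Delta v+B(w,v)+B(v,w)=\operatorname{curl}h,\qquad v(0)=v_0\in L^2.\tag{4}$$

Equation (3) has a unique solution in $\mathcal W$, which is bounded when the data are bounded. By (2) and Lions' theorem on linear parabolic equations, the same holds for (4), with any right side in $L^2_tH^{-1}$, and for its backward adjoint. The inverse function theorem then shows that $(w_0,f)\mapsto w$ is $C^1$, with derivative $(v_0,h)\mapsto v$.

Test (4) with $v$ and use $|\langle B(v,w),v\rangle|\le C\|\nabla w\|\|v\|^{3/2}\|\nabla v\|^{1/2}$. Young's and Gronwall's inequalities give
$$\|v(t)\|\le C\Gamma_t\big(\|v_0\|+\|h\|_F\big),\qquad \Gamma_t:=\exp\Big(C\int_0^t\|\nabla w\|^{4/3}ds\Big).\tag{5}$$

We need two qualitative properties of (4).

**Lemma 1 (compactness).** *If $w_0^n\rightharpoonup w_0$ and $v_0^n\rightharpoonup v_0$ weakly in $L^2$, and $f^n\to f$ and $h^n\to h$ in $F$, then $v^n(1)\to v(1)$ strongly in $L^2$.*

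*Proof.* By the Aubin–Lions lemma and interpolation with $L^\infty_tL^2$, the space $\mathcal W$ embeds compactly in $L^6_tL^2$. By (2) and Hölder's inequality,
$$\|B(v,w)\|_{L^2_tH^{-1}}\le C\|v\|_{L^6_tL^2}\|w\|_{L^6_tL^2}^{1/2}\|w\|_{\mathcal W}^{1/2}.$$
So $B$ maps weakly convergent sequences in $\mathcal W^2$ to strongly convergent sequences in $L^2_tH^{-1}$.

The sequence $(w^n,v^n)$ is bounded in $\mathcal W^2$, and each weak limit point solves (3)–(4). By uniqueness, $(w^n,v^n)\rightharpoonup(w,v)$. Thus $v^n-v$ solves the heat equation with a source tending to $0$ in $L^2_tH^{-1}$ and an initial value tending weakly to $0$. Since $e^{\nu\Delta}$ is compact, the claim follows. ∎

**Lemma 2 (density).** *Let $w$ solve (3) with $f\in L^2(0,1;H_0^1(\omega;\mathbb R^2))$. Then the values $v(1)$ of the solutions of (4) with $v_0=0$ and $h\in F$ are dense in $L^2(D)$.*

Lemma 2 is proved in Section 5.

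### Moment bounds

From now on we identify $(u,\eta)$ with $U=(w,\eta)$ and give $\mathcal X$ the equivalent Hilbert norm
$$|U|^2=\|w\|^2+\kappa\|\eta\|^2,\qquad \kappa=(\nu\lambda_1)^{-1}.$$
The heat component is
$$\eta_t=e^{t\Delta_\omega}\eta_0+z_t,\qquad z_t=\sum_jb_je_j\int_0^te^{-\lambda_j(t-s)}d\beta_j(s).$$
It lies in $L^2(0,1;H^1_0(\omega;\mathbb R^2))$ almost surely, and $w$ solves (3) with $f=\eta$.

Let $Q(U)=\nu\|\nabla w\|^2+\kappa\|\nabla\eta\|^2$. By Poincaré's inequality, there is $c>0$ such that
$$Q(U)\ge3c|U|^2,\qquad 2\langle\operatorname{curl}\eta,w\rangle\le Q(U).\tag{6}$$
Itô's formula therefore gives, for a continuous martingale $M$,
$$d|U_t|^2+Q(U_t)\,dt\le\kappa B_0\,dt+dM_t,\qquad d\langle M\rangle_t\le4\kappa B_0|U_t|^2dt.\tag{7}$$

Put $\gamma_0=c/(8\kappa B_0)$ and $V(U)=e^{\gamma_0|U|^2}$. Fix $t\geq 0$ and $0<\sigma\le4\gamma_0$, and let $a(s)=\sigma e^{-c(t-s)}$. On $[0,t]$ we have $\frac12a^2d\langle M\rangle\le ca|U|^2ds$, so (6) and (7) give
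$$\sigma|U_t|^2+\frac13\int_0^taQ\,ds\le\sigma e^{-ct}|U_0|^2+\frac12+\Big(\int_0^ta\,dM-\frac12\int_0^ta^2d\langle M\rangle\Big).$$
The exponential of the last bracket has expectation at most $1$. Taking $\sigma=\gamma_0$ yields
$$\mathbb EV(U_t)\le2V(U_0)^{e^{-ct}}\qquad(t\ge0).\tag{8}$$
Now take $\sigma=4\gamma_0$ and $t\le1$. Since $4/3<2$, Young's inequality gives $\Gamma_t^4\le C\exp(\frac13\int_0^t aQ\,ds)$. Hence
$$\|\Gamma_tV(U_t)\|_{L^4(\Omega)}\le CV(U_0)^{e^{-ct}}\qquad(0\le t\le1).\tag{9}$$

### The semigroup

For $\varphi\in C^1(\mathcal X)$ define
$$[\varphi]_0=\sup\frac{|\varphi|}{V},\qquad[\varphi]_1=\sup\frac{|\nabla\varphi|}{V},\qquad\mathcal O=\{\varphi\in C^1(\mathcal X):[\varphi]_1<\infty\}.$$
Integrating along rays and using $\int_0^re^{\gamma_0s^2}ds\le Ce^{\gamma_0r^2}$, we get
$$[\varphi-\varphi(0)]_0\le C[\varphi]_1.\tag{10}$$

Let $J_t$ be the derivative of $U_0\mapsto U_t$. For $\xi=(\xi',\xi'')\in\mathcal X$ we have $J_t\xi=(v(t),e^{t\Delta_\omega}\xi'')$, where $v$ solves (4) with $v_0=\xi'$ and $h(s)=e^{s\Delta_\omega}\xi''$. By (5), $|J_t\xi|\le C\Gamma_t|\xi|$ for $t\le1$.

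Let $P_t\varphi(U_0)=\mathbb E\varphi(U_t)$. For $\varphi\in\mathcal O$ and $t\le1$, the random vector $J_t^*\nabla\varphi(U_t)$ is continuous in $U_0$, and it is locally bounded in $L^4(\Omega;\mathcal X)$ by (9). So $P_t\varphi$ is $C^1$, and we may differentiate under the expectation. By (8) and (9), $P_t$ preserves $\mathcal O$, and
$$[P_t\varphi]_0\le2[\varphi]_0\quad(t\ge0),\qquad[P_t\varphi]_1\le C[\varphi]_1\quad(0\le t\le1).\tag{11}$$

## 3. The gradient inequality

The following is an inequality of Doeblin–Fortet type. The use of such inequalities for Navier–Stokes goes back to [3, 4].

**Proposition 3.** *There is $N=N(B_0)$ such that, for every $b\in\mathfrak B$ with $b_1,\dots,b_N\neq0$, there is $C_b\ge1$ for which*
$$[P_1\varphi]_1\le\tfrac12[\varphi]_1+C_b[\varphi]_0\qquad\text{for all }\varphi\in\mathcal O.$$

*Proof.* Suppose not. Then for every $n$ there are $b^n\in\mathfrak B$ with $m_n:=\min_{j\le n}|b^n_j|>0$, and $\varphi_n\in\mathcal O$, such that
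$$[\varphi_n]_1=1,\qquad[P^n_1\varphi_n]_1>\frac12+\frac n{m_n}[\varphi_n]_0.$$
A superscript $n$ refers to the system with coefficients $b^n$. We realize all these systems on the canonical space $\Omega$ of the Brownian motions $(\beta_j)$ on $[0,1]$.

By (11), $[P_1^n\varphi_n]_1\le C$, so
$$[\varphi_n]_0/m_n\to0.\tag{12}$$
Since $[P_1^n\varphi_n]_1>\frac12$, there are initial points $U_0^n$ and unit vectors $\xi_n$ with
$$\mathbb E\langle Y_n,J_1^n\xi_n\rangle>\tfrac12V(U^n_0),\qquad Y_n:=\nabla\varphi_n(U_1^n).\tag{13}$$
By (9), the left side is at most $CV(U_0^n)^{e^{-c}}$. Hence $(U^n_0)$ is bounded. By (9) again, $V(U_1^n)$, $|Y_n|$ and $\Gamma_1^n$ are bounded in $L^4(\Omega)$.

**Step 1: the gradients have a nonzero weak limit.** Along a subsequence,
$$U^n_0\rightharpoonup U_0,\quad\xi_n\rightharpoonup\xi\ \text{ in }\mathcal X,\qquad Y_n\rightharpoonup Y\ \text{ in }L^2(\Omega;\mathcal X),\qquad b^n_j\to b_j\ \text{ for all }j.$$
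Then $b\in\mathfrak B$. Some or all of the $b_j$ may vanish, which will not matter. Symbols without $n$ refer to the system with data $(U_0,b)$.

Since $\lambda_j\to\infty$,
$$\mathbb E\|\eta^n-\eta\|_F^2\le\sum_j\frac{\langle\eta_0^n-\eta_0,e_j\rangle^2+(b^n_j-b_j)^2}{2\lambda_j}\longrightarrow0.$$
Along a further subsequence, $\eta^n\to\eta$ in $F$ almost surely. Likewise $e^{t\Delta_\omega}\xi_n''\to e^{t\Delta_\omega}\xi''$ in $F$, and in $L^2$ at $t=1$.

For $j,k\ge1$ put $Z_{jk}=(v_{jk}(1),e_j)\in\mathcal X$, where $v_{jk}$ solves (4) with $v_0=0$ and $h(t)=t^ke_j$. Define $Z^n_{jk}$ in the same way, with $w^n$ in place of $w$. By Lemma 1,
$$J^n_1\xi_n\to J_1\xi,\qquad Z_{jk}^n\to Z_{jk}\tag{14}$$
almost surely. These sequences are bounded in $L^4(\Omega;\mathcal X)$ by (5), so they also converge strongly in $L^2(\Omega;\mathcal X)$. Now (13) gives
$$\mathbb E\langle Y,J_1\xi\rangle\ge\tfrac12.\tag{15}$$

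**Step 2: the limit is orthogonal to every $Z_{jk}$.** Fix $j,k$, and put
$$g(t)=kt^{k-1}+\lambda_jt^k,\qquad\zeta=\int_0^1g\,d\beta_j.$$
Let $\partial$ denote the derivative at $s=0$ along the shift $\beta_j\mapsto\beta_j+s\int_0^\cdot g$. This shift adds $s\,b_j^nt^ke_j$ to $\eta^n_t$. Hence $U_1^n$ is $C^1$ along the shift, and $\partial U_1^n=b^n_jZ^n_{jk}$.

If a random variable $H$ is $C^1$ along the shift and $H,\partial H\in L^2(\Omega)$, then $\mathbb E\,\partial H=\mathbb E[\zeta H]$. Indeed, the process $\beta_j-\zeta\|g\|^{-2}\int_0^\cdot g$ and the other Brownian motions are independent of $\zeta$ and unchanged by the shift. Conditionally on them, the identity is integration by parts in the real Gaussian variable $\zeta$.

Take $H=G\varphi_n(U_1^n)$, where $G$ is a smooth compactly supported function of finitely many values $\beta_i(t_l)$. We obtain
$$b^n_j\,\mathbb E\big[G\langle Y_n,Z^n_{jk}\rangle\big]=\mathbb E\big[\varphi_n(U^n_1)(\zeta G-\partial G)\big].$$
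The right side is $O([\varphi_n]_0)$, and $|b_j^n|\ge m_n$ for $n\ge j$. Divide by $b^n_j$ and use (12) and (14). This gives $\mathbb E[G\langle Y,Z_{jk}\rangle]=0$. Since $G$ is arbitrary, almost surely
$$\langle Y,Z_{jk}\rangle=0\quad\text{for all }j,k\ge1.\tag{16}$$

**Step 3: the limit vanishes.** Fix a sample point at which (16) holds and $\eta\in L^2_tH^1_0$. Writing $Y=(Y',Y'')$, we have
$$\langle Y',v_{jk}(1)\rangle+\kappa\langle Y'',e_j\rangle=0\quad\text{for all }j,k\ge1.$$
As $k\to\infty$, $t^ke_j\to0$ in $F$, so $v_{jk}(1)\to0$ by (5). Therefore $Y''=0$, and $Y'$ is orthogonal to every $v_{jk}(1)$. The functions $t^ke_j$ span a dense subspace of $F$, so (5) and Lemma 2 give $Y'=0$.

Thus $Y=0$ almost surely, contradicting (15). ∎

## 4. Proof of the theorem

Fix $b$ as in Proposition 3. Constants may now depend on $b$. Iterate the proposition, use (11), and note that $[\cdot]_1$ ignores additive constants. For all integers $l\ge0$,
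$$[P_l\varphi]_1\le2^{-l}[\varphi]_1+4C_b[\varphi-\varphi(0)]_0.\tag{17}$$
By (10), there is $L$ such that $[P_l\varphi]_1\le L[\varphi]_1$ for all $l$.

The next lemma is a variant of Hairer and Mattingly's proof of Harris' theorem [12].

**Lemma 4.** *For every $\varepsilon>0$ there is an integer $n$ such that $[P_n\varphi-P_n\varphi(0)]_0\le2\varepsilon$ whenever $[\varphi]_1\le1$.*

*Proof.* Since $[P_l\varphi]_1\le L$, there is $\delta>0$, independent of $l$ and $\varphi$, such that every $P_l\varphi$ oscillates by at most $\varepsilon$ on the ball $\{|U|\le\delta\}$.

By (6), the process $\tilde U=U-(0,z)$ satisfies $\frac d{dt}|\tilde U|^2+c|\tilde U|^2\le C\|z\|^2$. Hence
$$|U_m|\le e^{-cm/2}|U_0|+C\big(\|z\|_{L^2(0,m;L^2)}+\|z_m\|\big).$$
Choose an integer $m$ such that $e^{-cm}\le\frac18$ and the first term is at most $\delta/2$ whenever $V(U_0)\le16$. A centered Gaussian measure on a separable Hilbert space charges every ball about $0$. So the second term is at most $\delta/2$ with some probability $p>0$.

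Let $U_t,U'_t$ be two solutions driven by the same noise, and let $W(U,U')=V(U)+V(U')$. Since $2V^{1/8}\le V/4+2$, inequality (8) gives
$$\mathbb EW(U_m,U'_m)\le\tfrac14W(U_0,U_0')+4.$$

Put $R=8/p$, $\theta=1-p/3$ and $d_k(U,U')=|P_{km}\varphi(U)-P_{km}\varphi(U')|$. We claim that
$$d_k\le\varepsilon+C\theta^k(R+W),$$
where $C$ is the constant in (10). For $k=0$ this follows from (10). For the inductive step, use $d_{k+1}(U_0,U_0')\le\mathbb E\,d_k(U_m,U_m')$ and write $W=W(U_0,U_0')$.

* If $W\le16$, then with probability at least $p$ both solutions end in the $\delta$-ball, where $d_k\le\varepsilon$. So it suffices to note that
$$(1-p)R+W/4+4=(1-p/2)R+W/4\le\theta(R+W).$$
* If $W>16$, then $(1-\theta)R=8/3\le W/6\le(\theta-\frac12)W$. Hence
$$R+W/4+4\le R+W/2\le\theta(R+W).$$

This proves the claim. Taking $U'=0$, so that $W\le2V(U)$, we get
$$[P_{km}\varphi-P_{km}\varphi(0)]_0\le\varepsilon+C\theta^k(R+2).$$
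This is at most $2\varepsilon$ for large $k$. ∎

**Exponential decay.** Take $\varepsilon=1/(32C_b)$ in Lemma 4 and apply (17) to $P_n\varphi$. If $2^{-l}L\le\frac14$, we obtain $[P_{l+n}\varphi]_1\le\frac12[\varphi]_1$. Iterating and using (11), we find $\alpha>0$ such that $[P_t\varphi]_1\le Ce^{-\alpha t}[\varphi]_1$ for all $t\ge0$. By (10),
$$|P_t\varphi(U)-P_t\varphi(U')|\le Ce^{-\alpha t}\big(V(U)+V(U')\big)[\varphi]_1.\tag{18}$$

**Part (a).** For $U_0=0$, (7) gives $t^{-1}\int_0^t\mathbb EQ(U_s)\,ds\le\kappa B_0$. The sublevel sets of $Q$ are compact and $P_t$ is Feller, so an invariant probability measure exists by the Krylov–Bogoliubov theorem.

Let $\mu_*$ be any invariant probability measure. By (8) and Jensen's inequality, for every $r>0$,
$$\mu_*(V\wedge r)\le\mu_*\big((2V^{e^{-ct}})\wedge r\big).$$
Letting $t\to\infty$ and then $r\to\infty$ gives $\mu_*(V)\le2$. Integrating (18) in $U'$ now yields
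$$|P_t\varphi(U)-\mu_*(\varphi)|\le Ce^{-\alpha t}V(U)[\varphi]_1.\tag{19}$$
This determines $\mu_*(\varphi)$ for all $\varphi\in\mathcal O$. In particular it determines the characteristic functional of $\mu_*$, so $\mu_*$ is unique.

By equivalence of norms, there are $\gamma,C>0$ such that $e^{\gamma\|U\|_{\mathcal X}^2}\le V(U)\le e^{C\gamma\|U\|_{\mathcal X}^2}$. Then $[\varphi]_1\le C\|\varphi\|_{\mathcal X,\gamma}$, and (19) proves (a).

**Part (b).** The difference $\eta_t-\eta_t^s=e^{t\Delta_\omega}(\eta_0-\eta^s_0)$ tends to $0$. So the $\eta$-marginal of $\mu_*$ is the law of $\eta_0^s$, and therefore
$$\mathbb EV(u_0,\eta_0^s)\le V(u_0,0)\,\mu_*(V)\le2V(u_0,0).$$
The pair $(u_t,\eta^s_t)$ solves (1) with initial value $(u_0,\eta^s_0)$, which is independent of the Brownian increments after time $0$. Apply (19) to the observable $(u,\eta)\mapsto\varphi(u)$ and average over $\eta^s_0$. This gives the estimate in (b).

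Finally, take the two-sided stationary Markov process with marginal $\mu_*$. Its first component solves the Navier–Stokes equation pathwise, with the second component as force. The second component is a stationary solution of the stochastic heat equation with the marginal of $\eta^s$, so it has the path law of $\eta^s$. On an extension of the probability space, sample $u^s$ from the conditional law of the first component given that the second equals $\eta^s$. Then $(u^s,\eta^s)$ has the required properties. ∎

## 5. Proof of the density lemma

Lemma 2 is dual to a unique continuation property of the kind proved by Fabre and Lebeau for Stokes systems [13]. In two dimensions it follows from the lemma below, which we prove by Carleman's classical method (compare [14]).

**Lemma 5.** *Let $I$ be a bounded open interval, $a_1,\dots,a_d\in\mathbb R$, and $\Theta\in L^\infty(I;L^2(D))$. Suppose that $y=(y_1,\dots,y_d)\in L^2_{\rm loc}(I;H^2_{\rm loc}(D))$ satisfies $a_i\partial_ty_i\in L^2_{\rm loc}$ and*
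$$|a_i\partial_ty_i+\Delta y_i|\le C|\nabla y|+\Theta|y|,\qquad i=1,\dots,d.$$
*If $y=0$ on $I\times\omega$, then $y=0$ on $I\times D$.*

*Proof.* In this proof, $\|\cdot\|$ and integrals are taken over space-time.

**A weighted inequality.** Let $r=|x|$ and $\rho=r^{-2}/2$. Then $|\nabla\rho|^2=r^{-6}$, and the Hessian $\rho''$ has radial eigenvalue $3r^{-4}$ and tangential eigenvalue $-r^{-4}$. For $a\in\mathbb R$ and $\tau\ge1$, write
$$L_a:=e^{\tau\rho}(a\partial_t+\Delta)e^{-\tau\rho}=S+T,$$
$$S=\Delta+\tau^2|\nabla\rho|^2,\qquad T=a\partial_t-\tau(2\nabla\rho\cdot\nabla+\Delta\rho).$$
Let $g\in L^2_tH^2$ satisfy $a\partial_tg\in L^2$ and have compact support in $I\times\{1\le r\le1.1\}$. Integration by parts, justified by mollification, gives
$$2\langle Sg,Tg\rangle=4\tau\!\int\!\rho''(\nabla g,\nabla g)+4\tau^3\!\int\!\rho''(\nabla\rho,\nabla\rho)g^2-\tau\!\int\!(\Delta^2\rho)g^2.$$
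The term $a\partial_t$ contributes nothing, because $S$ is symmetric and independent of $t$. Expanding $\|Sg+4\tau g\|^2\ge0$ gives
$$\|Sg\|^2\ge8\tau\|\nabla g\|^2-8\tau^3\!\int\! r^{-6}g^2-16\tau^2\|g\|^2.$$
Adding these two relations, we obtain
$$\|L_ag\|^2\ge4\tau\!\int(2-r^{-4})|\nabla g|^2+4\tau^3\!\int(3r^{-4}-2)r^{-6}g^2-C\tau^2\|g\|^2.$$
Both brackets are positive for $1\le r\le1.1$, since $1.1^4<3/2$. So for large $\tau$,
$$\tau^{3/2}\|g\|+\tau^{1/2}\|\nabla g\|\le C\|L_ag\|.$$
Since $a\partial_tg$ and $\Delta g$ are orthogonal, it follows that
$$\|\Delta g\|\le\|a\partial_tg+\Delta g\|\le\|L_ag\|+C\tau\|\nabla g\|+C\tau^2\|g\|\le C\tau^{1/2}\|L_ag\|.$$
Agmon's inequality in the plane gives $\|g\|_{L^2_tL^\infty}^2\le C\|g\|\|\Delta g\|$. Altogether,
$$\tau\|g\|+\|\nabla g\|+\|g\|_{L^2_tL^\infty}\le C\tau^{-1/2}\|L_ag\|.\tag{20}$$

**Propagation of zeros.** Write $B_s(x_0)$ for the open disc of radius $s$ about $x_0$. We claim that if $y=0$ on $I\times B_s(x_0)$ and $B_{1.1s}(x_0)\Subset D$, then $y=0$ on $I\times B_{1.1s}(x_0)$. After translating and rescaling in $x$, we may assume that $x_0=0$ and $s=1$.

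Fix $t_0\in I$ and $r_0\in(1,1.1)$, and put $\rho_0=r_0^{-2}/2$. Let $\Phi=\rho(x)-\ell(t-t_0)^2$, with $\ell$ so large that the compact set $\Sigma=\{r\ge1,\ \Phi\ge\rho_0\}$ lies in $I\times B_{1.1}(0)$. Choose $\chi\in C_c^\infty(I\times B_{1.1}(0))$ equal to $1$ near $\Sigma$, and put $g=e^{\tau\Phi}\chi y$. This function vanishes for $r<1$.

The differential inequality for $y$ gives, with $C$ independent of $\tau$,
$$\|L_{a_i}g_i\|\le C\big(\tau\|g\|+\|\nabla g\|+\|g\|_{L^2_tL^\infty}\big)+Ce^{\tau\rho_0}.$$
Here the time dependence of $\Phi$ contributes $O(\tau\|g\|)$. The last term bounds all terms containing a derivative of $\chi$, since these are supported where $\Phi\le\rho_0$.

Apply (20) to each $g_i$, sum over $i$, and absorb the bracket for large $\tau$. We get $\|e^{\tau(\Phi-\rho_0)}\chi y\|\le C$. Letting $\tau\to\infty$ shows that $y=0$ where $\Phi>\rho_0$. Since $t_0$ and $r_0$ were arbitrary, the claim follows.

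By the claim, if $y$ vanishes on $I\times B_s(x_0)$ for some $s>0$, then it does so for $s=\operatorname{dist}(x_0,\partial D)$. The set of such points $x_0$ is therefore open and closed in $D$. It contains $\omega$, so it equals $D$. ∎

**Proof of Lemma 2.** Let $u=Kw$ and $I=(\frac12,1)$. We have $\operatorname{curl}f\in L^2_tL^2$, $u\in L^2_tL^\infty$, and $w(t_0)\in H^1_0$ for some $t_0<\frac12$. Testing (3) with $-\Delta w$ from time $t_0$, in Galerkin approximation with $u$ frozen, gives
$$\tfrac d{dt}\|\nabla w\|^2\le C\|u\|_{L^\infty}^2\|\nabla w\|^2+C\|\operatorname{curl}f\|^2.$$
Hence $w\in L^\infty(I;H^1)$ and $u\in L^\infty(I;H^2)$. In particular, $u$ is bounded on $I\times D$.

Suppose that $\psi_1\in L^2(D)$ is orthogonal to all the values $v(1)$. Let $\psi\in\mathcal W$ solve the adjoint of (4) with $\psi(1)=\psi_1$, namely
$$\partial_t\psi+\nu\Delta\psi+u\cdot\nabla\psi+q=0,\qquad q=\Delta^{-1}(\nabla^\perp\psi\cdot\nabla w).\tag{21}$$
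For all $h\in F$,
$$0=\langle\psi_1,v(1)\rangle=-\int_0^1\!\!\int_\omega h\cdot\nabla^\perp\psi.$$
So $\nabla\psi=0$ on $I\times\omega$. By (21), $\nabla q=0$ there too. Let $\bar q(t)$ be the mean of $q(t)$ over $\omega$. Then
$$y=(\partial_1\psi,\ \partial_2\psi,\ q-\bar q)$$
vanishes on $I\times\omega$.

The regularity required in Lemma 5 follows from standard heat and elliptic estimates, in three steps.

1. Since $\nabla^\perp\psi\cdot\nabla w\in L^2(I;L^1)$, both $q$ and $u\cdot\nabla\psi$ lie in $L^2(I;L^2)$. Hence $\psi\in L^2_{\rm loc}(I;H^2)$.
2. Then $\nabla^\perp\psi\cdot\nabla w\in L^2_{\rm loc}(I;L^{4/3})$, so $q$ and $u\cdot\nabla\psi$ lie in $L^2_{\rm loc}(I;H^1)$. Hence $\nabla\psi\in L^2_{\rm loc}(I;H^2_{\rm loc})$ and $\partial_t\nabla\psi\in L^2_{\rm loc}$.
3. Since $H^2_{\rm loc}\subset L^\infty_{\rm loc}$, we get $\Delta q\in L^2_{\rm loc}$. Hence $q\in L^2_{\rm loc}(I;H^2_{\rm loc})$.

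Finally, (21) gives
$$(\partial_t+\nu\Delta)y_i=-u\cdot\nabla y_i-\partial_iu\cdot\nabla\psi-\partial_iy_3\quad(i=1,2),\qquad\Delta y_3=\nabla^\perp\psi\cdot\nabla w.$$
So Lemma 5 applies with $a=(\nu^{-1},\nu^{-1},0)$ and $\Theta=C(|\nabla u|+|\nabla w|)$. It gives $\nabla\psi=0$ on $I\times D$. The boundary condition forces $\psi=0$ on $I\times D$, and continuity in time gives $\psi_1=0$. ∎

This completes the proof of the theorem.
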